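\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sha}{\mathrm{III}}

\title{\bf Frobenius Fields of Reductions of Elliptic Curves
and Tate-Shafarevich Groups in Their Isogeny Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

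\begin{document}
\maketitle

\begin{abstract}
Consider the reductions modulo primes $p\le x$ of an elliptic curve
over $\Q$ without complex multiplication. Under the Riemann Hypothesis
for Dedekind zeta functions, we show that at most
$m^{-1/4}x^{3/4+o(1)}$ of them have Frobenius field $\Q(\sqrt{-m})$,
uniformly in squarefree $m$. The bounds of A.~C.~Cojocaru and C.~David
and of D.~Zywina have the exponent $4/5$ in place of $3/4$. It follows
that at least $x^{1/3+o(1)}$ distinct Frobenius fields occur, and that
for almost all $p$ the Frobenius field has absolute discriminant at
least $p^{1/3-\varepsilon}$. This reduces the conjecture on squarefree
values of $4p-a_p^2$ to the case of squares of primes between
$p^{1/4-\varepsilon}$ and $p^{1/3+\varepsilon}$, which we leave open.
\end{abstract}

\section{Introduction}

Throughout the paper, $\E/\Q$ is an elliptic curve of conductor $N$
without complex multiplication. For a prime $p\nmid N$, let $\E_p$ be
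its reduction modulo $p$ and let $a_p=p+1-\#\E_p(\F_p)$. We write
$$
4p-a_p^2=s_p^2r_p
$$
with positive integers $s_p$ and $r_p$, where $r_p$ is squarefree. With
the notation $\K_m=\Q(\sqrt{-m})$, the {\it Frobenius field\/} of $\E_p$
is $\K_{r_p}$. For an imaginary quadratic field $\K$, of class number
$h_\K$, we put
$$
\Pi(\K,x)=\#\{p\le x\ |\ p\nmid N,\ \K_{r_p}=\K\}.
$$
All implied constants and all terms $o(1)$ may depend on $\E$, but never
on $\K$.

Lang and Trotter~\cite{LT} conjectured that $\Pi(\K,x)$ is asymptotic to
a constant multiple of $x^{1/2}/\log x$. Under the {\it Generalized
Riemann Hypothesis\/} (GRH), by which we mean the Riemann Hypothesis for
Dedekind zeta functions, Serre~\cite{Ser81} indicated that a power of
$x$ can be saved over the trivial bound. Cojocaru, Fouvry and
Murty~\cite{CFM} obtained the exponent $17/18$, and Cojocaru and
David~\cite{CojDav} obtained $4/5$ for fixed $\K$. The bound of
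Zywina~\cite{Zyw},
\begin{equation}
\label{eq:Zyw}
\Pi(\K,x)\ll \frac{x^{4/5}}{(h_\K\log x)^{3/5}}+x^{1/2}(\log x)^3,
\end{equation}
has the same exponent and is uniform in $\K$. See Wang~\cite{Wang} for a
recent account of the problem.

We replace $4/5$ by $3/4$, which is the exponent known for supersingular
primes~\cite{Elk}.

\begin{theorem}
\label{thm:Pi}
Assume the GRH. For every imaginary quadratic field $\K$ and every
$x\ge2$,
$$
\Pi(\K,x)\ll \frac{x^{3/4}}{(h_\K\log x)^{1/2}}+x^{1/2}(\log x)^2 .
$$
\end{theorem}

Proofs of the GRH have been announced very recently, see~\cite{ERH}.
Granting them, all our results are unconditional. We have not verified
these proofs, so we keep the GRH as an explicit hypothesis.
Section~\ref{sec:rem} records what follows from a zero-free half-plane
alone.

The proof of Theorem~\ref{thm:Pi} compares the action of Frobenius on
$\E[q]$ with its action on a ray class field of $\K$, for an auxiliary
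prime $q$. This idea is due to Lang and Trotter~\cite{LT} and to Cojocaru
and David~\cite{CojDav}. As in the work of Murty, Murty and
Saradha~\cite{MMS} and of Zywina~\cite{Zyw}, we pass to a Borel subgroup.
The additional point is that on this subgroup the comparison says that a
single character takes the value $1$. Hence we only have to count prime
ideals that split completely in a cyclic extension, and the error term is
$qx^{1/2}$, whereas~\eqref{eq:Zyw} corresponds to $q^{3/2}x^{1/2}$. The
general principle that structure in a Chebotarev set improves the error
term has been developed by Bella\"\i che~\cite{Bel}.

Shparlinski~\cite{Shp} studied the averages
$$
\sigma(x;u,v)=\sum_{\substack{u-v\le m\le u\\ m\ge1~\text{squarefree}}}
\Pi(\K_m,x),\qquad \sigma(x;v)=\sigma(x;v,v).
$$
Under the GRH he proved that $\sigma(x;u,v)\le(vx)^{55/59+o(1)}$ and
$\sigma(x;v)\le(vx)^{13/14+o(1)}$, so that $r_p\ge x^{1/13-\varepsilon}$
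for almost all $p\le x$. The bound~\eqref{eq:Zyw} raises $1/13$ to $2/7$,
and it gives the lower bound $x^{2/7+o(1)}$ of~\cite{Zyw} for the size of
$$
\cM(x)=\{r_p\ |\ p\le x,\ p\nmid N\}.
$$
The dependence on $h_\K$ in Theorem~\ref{thm:Pi} improves all of these
estimates.

\begin{theorem}
\label{thm:sigma}
Assume the GRH. Uniformly for $4x\ge u\ge v\ge1$ and for finite sets
$\cR$ of squarefree positive integers, we have
$$
\sigma(x;u,v)\le vu^{-1/4}x^{3/4+o(1)},\qquad
\sum_{m\in\cR}\Pi(\K_m,x)\le(\#\cR)^{3/4}x^{3/4+o(1)}.
$$
Moreover, summing over all imaginary quadratic fields,
$$
\sum_{\K}\Pi(\K,x)^2\le x^{5/3+o(1)}.
$$
\end{theorem}

Taking $\cR=\cM(x)$ we obtain
$$
\#\cM(x)\ge x^{1/3+o(1)}.
$$
Taking $u=v=x^{1/3-\varepsilon}$ we see that $r_p>x^{1/3-\varepsilon}$
for all but $x^{1-3\varepsilon/4+o(1)}$ primes $p\le x$.

The complementary factor $s_p$ controls Tate-Shafarevich groups. For an
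elliptic curve $\E'/\F_p$, let $\Sha(\E')$ be the Tate-Shafarevich group
of $\E'$ over its own function field. Its order is $b^2$, where $b$ is
the index of the ring generated by Frobenius in the ring of
$\F_p$-endomorphisms of $\E'$; see Cojocaru and Duke~\cite{CojDuke}. If
$\E'$ is isogenous to $\E_p$ over $\F_p$, then $b\mid s_p$. By
Waterhouse~\cite{Wat}, some such $\E'$ has the maximal order as its
endomorphism ring, and then $b\ge s_p/2$. Thus, up to a factor $4$, the
number $s_p^2$ is the largest order of a Tate-Shafarevich group in the
isogeny class of $\E_p$. The argument of~\cite{Shp} bounds it by
$x^{12/13+o(1)}$ for almost all $p\le x$. The next result replaces
$12/13$ by $2/3$ and describes the factorization of $s_p$.

\begin{theorem}
\label{thm:s}
Assume the GRH. Fix $\varepsilon>0$ and a function $f(x)\to\infty$. For
all but $o(\pi(x))$ primes $p\le x$ we can write $s_p=t\ell$, where
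$t\le f(x)$ and $\ell$ is either $1$ or a prime with
\begin{equation}
\label{eq:window}
x^{1/4-\varepsilon}\le\ell\le x^{1/3+\varepsilon}.
\end{equation}
\end{theorem}

David and Jim\'enez Urroz~\cite{DJU} conjectured that $4p-a_p^2$ is
squarefree for the proportion of primes predicted by the local
conditions. By Theorem~\ref{thm:s} and the Chebotarev theorem, this would
follow if the case~\eqref{eq:window} occurred for only $o(\pi(x))$
primes. We have not been able to prove this, and the conjecture remains
open.

\section{Sums over Prime Ideals}

For a number field $\LL\subset\overline\Q$, let $G_\LL$ be its absolute
Galois group, $n_\LL$ its degree and $d_\LL$ the absolute value of its
discriminant. We put
$$
\delta_\LL=1+\frac{\log d_\LL}{n_\LL},
$$
and we write $\Lambda$ for the von Mangoldt function on the ideals of
$\LL$. We use the following standard smoothed form of the prime ideal
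theorem.

\begin{lemma}
\label{lem:PIT}
Assume the GRH. Fix a smooth function $\varphi$ with compact support in
$(0,\infty)$. Uniformly for all number fields $\LL$ and all $y\ge1$,
$$
\sum_{\fa}\Lambda(\fa)\,\varphi\left(\frac{\Nm\fa}{y}\right)
=y\int_0^\infty\varphi(t)\,dt+O\left(y^{1/2}n_\LL\delta_\LL\right).
$$
\end{lemma}

\begin{proof}
The Mellin transform $\Phi$ of $\varphi$ is entire and decays rapidly in
vertical strips. The sum equals
$$
-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{\zeta_\LL'}{\zeta_\LL}(s)\,\Phi(s)\,y^s\,ds.
$$
We move the contour to $\Re s=-1/2$. The pole at $s=1$ gives the main
term, and the zero at $s=0$ has order less than $n_\LL$. Both the number
of nontrivial zeros with ordinate in $[t,t+1]$ and the value
$\zeta'_\LL/\zeta_\LL(-1/2+it)$ are
$$
O\left(\log d_\LL+n_\LL\log(|t|+2)\right),
$$
see~\cite[Section~5]{LO}. As $|y^\rho|=y^{1/2}$ for every nontrivial zero
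$\rho$, the result follows.
\end{proof}

\begin{lemma}
\label{lem:count}
Assume the GRH. Let $x\ge2$ and $w\ge1$, and let $\LL$ be a number field
with $\delta_\LL\ll\log x$. Let $\cP$ be a set of primes $p\le x$, each
of which is the norm of at least $w$ prime ideals of $\LL$. Then
$$
\#\cP\ll\frac{x}{w\log x}+\frac{n_\LL}{w}\,x^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $\cP$ is not empty, so that $w\le n_\LL$. Choose
$\varphi\ge0$ with $\varphi\ge1$ on $[1,2]$, and sum the formula of
Lemma~\ref{lem:PIT} over the powers of two $y\le x$. This gives
$$
\sum_{\Nm\fP\le x}\log\Nm\fP\ll x+n_\LL x^{1/2}\log x,
$$
where $\fP$ runs over prime ideals. Every $p\in\cP$ with $p>x^{1/2}$
contributes at least $\frac12w\log x$ to the left-hand side, and there
are at most $x^{1/2}$ other elements of $\cP$.
\end{proof}

To verify the condition on $\delta_\LL$ we use the following bound. For
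$\LL=\MM$ it is contained in~\cite[Proposition~6]{Ser81}, and the root
discriminant does not increase on passing to a subfield.

\begin{lemma}
\label{lem:disc}
Let $\MM/\Q$ be a finite Galois extension, unramified outside the prime
divisors of a positive integer $D$. Then every subfield $\LL$ of $\MM$
satisfies
$$
\delta_\LL\le1+\log D+\log n_\MM.
$$
\end{lemma}

\section{Squarefree Parts and Square Factors of $4p-a_p^2$}

By the theorem of Serre~\cite{Ser72}, there is $q_0\ge5$, depending only
on $\E$, such that for every prime $q\ge q_0$ the group $G_\Q$ acts on the
$q$-adic Tate module of $\E$ through all of $\GL_2(\Z_q)$. This action is
unramified at each $p\nmid qN$, and a Frobenius element at $p$ has
characteristic polynomial $X^2-a_pX+p$. All Frobenius elements are
arithmetic ones.

The next lemma is our main estimate.

\begin{lemma}
\label{lem:main}
Assume the GRH. Let $\K$ be an imaginary quadratic field with
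$d_\K\le4x$, and let $q$ be a prime that splits in $\K$, with
$q_0\le q\le x$. Then
$$
\Pi(\K,x)\ll\frac{x}{h_\K\,q\log x}+qx^{1/2}.
$$
\end{lemma}

\begin{proof}
We construct a field $\LL$ to which Lemma~\ref{lem:count} applies with
$w\gg h_\K q$ and $n_\LL/w=q+1$.

Let $\cO$ be the ring of integers of $\K$, and fix a prime ideal
$\fq\mid q$, so that $\cO/\fq=\F_q$. Let $\HH$ be the Hilbert class field
of $\K$ and $\HH_q$ the ray class field modulo $q\cO$. The Artin map
identifies the Galois group of $\HH_q/\HH$ with the quotient of
$(\cO/q\cO)^*$ by the image of $\cO^*$. Every unit of $\cO$ is a twelfth
root of unity, so the homomorphism
$$
(\cO/q\cO)^*\to\F_q^*,\qquad
\alpha\mapsto(\alpha/\overline\alpha)^6\bmod\fq,
$$
is trivial on $\cO^*$. It therefore defines a character
$\psi:G_\HH\to\F_q^*$, trivial on $G_{\HH_q}$, such that
\begin{equation}
\label{eq:psi}
\psi(\tau)=(\alpha/\overline\alpha)^6\bmod\fq
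\end{equation}
whenever $\tau\in G_\HH$ is a Frobenius element above a principal prime
ideal $(\alpha)$ of $\cO$ not dividing $q$.

The extension $\HH_q/\Q$ is Galois and solvable. Hence the image of
$G_{\HH_q}$ in $\GL(\E[q])=\GL_2(\F_q)$ is a normal subgroup with
solvable quotient. Since $\SL_2(\F_q)$ is perfect for $q\ge5$,
\begin{equation}
\label{eq:SL2}
\text{the image of $G_{\HH_q}$ in $\GL(\E[q])$ contains $\SL_2(\F_q)$.}
\end{equation}
In particular, $G_\HH$ is transitive on the $q+1$ lines of $\E[q]$.

Fix one of these lines, say $C$. Let $\BB$ be the fixed field of its
stabilizer in $G_\HH$, so that $[\BB:\HH]=q+1$. The group $G_\BB$ acts on
$C$ and on $\E[q]/C$ by characters $\lambda$ and $\mu$, respectively. We
put
$$
\theta=(\lambda/\mu)^6\,\psi^{-1}:G_\BB\to\F_q^*,
$$
and we let $\LL$ be the fixed field of the kernel of $\theta$. Then
$\LL/\BB$ is cyclic of degree $k=\#\theta(G_\BB)$.

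By~\eqref{eq:SL2}, for every $c\in\F_q^*$ there is $\tau\in G_{\HH_q}$
that stabilizes $C$ and has $\lambda(\tau)=c$ and $\mu(\tau)=c^{-1}$. For
this element $\psi(\tau)=1$ and $\theta(\tau)=c^{12}$. Therefore
\begin{equation}
\label{eq:degree}
k\ge\frac{q-1}{12}\qquad\text{and}\qquad n_\LL=2h_\K(q+1)k.
\end{equation}
The field $\LL$ is contained in $\HH_q(\E[q])$, which is Galois over
$\Q$, has degree at most $2h_\K q^6$, and is unramified outside
$qNd_\K$. Since $h_\K\ll d_\K\le4x$ and $q\le x$, Lemma~\ref{lem:disc}
gives $\delta_\LL\ll\log x$.

Now let $p$ be a prime counted by $\Pi(\K,x)$. After discarding
$O(\log x)$ primes, we may assume that $p\nmid qd_\K$, so that $p$ is
unramified in $\LL$. The two roots of $X^2-a_pX+p$ lie in $\cO$, and they
generate the two prime ideals above $p$. These ideals are principal, so
$p$ splits in $\HH$ into $2h_\K$ prime ideals of norm $p$.

Let $\fP$ be any one of them, and let $\alpha$ be the root of
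$X^2-a_pX+p$ that lies in $\fP$. Choose a place of $\overline\Q$ above
$\fP$ and a Frobenius element $\tau\in G_\HH$ at this place. As $\fP$ has
norm $p$, the characteristic polynomial of $\tau$ on $\E[q]$ is
$$
X^2-a_pX+p\equiv(X-\alpha)(X-\overline\alpha)\pmod\fq .
$$
Thus $\tau$ acts by $\alpha\bmod\fq$ on some line of $\E[q]$ and by
$\overline\alpha\bmod\fq$ on the quotient. This holds whether or not the
two eigenvalues are distinct. Conjugating $\tau$ in $G_\HH$ changes the
place but not $\fP$, so by transitivity we may assume that this line is
$C$. Then $\tau\in G_\BB$, and~\eqref{eq:psi} shows that
$$
\theta(\tau)=(\alpha/\overline\alpha)^6(\alpha/\overline\alpha)^{-6}=1.
$$
Consequently, the prime ideal of $\BB$ below the chosen place has norm
$p$ and splits completely in $\LL$. This gives $k$ prime ideals of $\LL$
of norm $p$ above $\fP$.

Varying $\fP$, we obtain at least $w=2h_\K k$ prime ideals of $\LL$ of
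norm $p$. By~\eqref{eq:degree} we have $w\gg h_\K q$ and $n_\LL/w=q+1$,
and Lemma~\ref{lem:count} completes the proof.
\end{proof}

Small prime factors of $s_p$ can be treated in a similar way.

\begin{lemma}
\label{lem:ell}
Assume the GRH. For every prime $\ell$ with $q_0\le\ell\le x$,
$$
\#\{p\le x\ |\ p\nmid N,\ \ell\mid s_p\}
\ll\frac{x}{\ell^2\log x}+\ell x^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $T_0$ be the $\ell$-adic Tate module of $\E$, with a basis $e_1,e_2$,
and let $T_1$ be the lattice with basis $e_1/\ell,e_2$. The $\ell+1$
lattices that contain $T_0$ with index $\ell$ are all conjugate to $T_1$
under $G_\Q$. For $i=0,1$, let $\BB_i$ be the fixed field of the
stabilizer of $T_i$ in $G_\Q$. Let $\LL_i/\BB_i$ be the Galois extension
fixed by the elements that act on $T_i/\ell T_i$ as scalars.

We have $\BB_0=\Q$ and $[\LL_0:\BB_0]=\ell(\ell^2-1)$. The stabilizer of
$T_1$ has index $\ell+1$. Its elements act on the bases of $T_0$ and of
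$T_1$ by the matrices
$$
\begin{pmatrix}a&b\\ \ell c&d\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&\ell b\\ c&d\end{pmatrix},
$$
respectively, where $a,d\in\Z_\ell^*$ and $b,c\in\Z_\ell$ are arbitrary.
Hence $n_{\BB_1}=\ell+1$ and $[\LL_1:\BB_1]=\ell(\ell-1)$. Both fields
$\LL_i$ lie in $\Q(\E[\ell^2])$, so $\delta_{\LL_i}\ll\log x$ by
Lemma~\ref{lem:disc}.

Suppose that $p\nmid\ell N$ and $\ell\mid s_p$, and let $g$ be the
automorphism of $T_0$ given by a Frobenius element at $p$. The operator
$Y=(2g-a_p)/\ell$ satisfies
$$
Y^2=(a_p^2-4p)/\ell^2\in\Z,
$$
so it preserves the lattice $T=T_0+YT_0$. The quotient $T/T_0$ is
isomorphic to the image of $2g-a_p$ on $T_0/\ell T_0$. This endomorphism
is nilpotent, and thus $[T:T_0]\in\{1,\ell\}$. Furthermore,
$g=(a_p+\ell Y)/2$ has unit determinant, preserves $T$, and acts on
$T/\ell T$ as a scalar.

After conjugating the Frobenius element we have $T=T_i$ with $i=0$ or
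$i=1$. Then a prime ideal of $\BB_i$ of norm $p$ splits completely in
$\LL_i$. We now apply Lemma~\ref{lem:count} to each $\LL_i$, with
$w=[\LL_i:\BB_i]\gg\ell^2$ and $n_{\LL_i}/w\le\ell+1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:Pi}, \ref{thm:sigma}
and~\ref{thm:s}}

For Theorem~\ref{thm:Pi} we may assume that $x$ is large. We may also
assume that $d_\K\le4x$, since otherwise $\Pi(\K,x)=0$. Put
$$
Q=\max\left\{\frac{x^{1/4}}{(h_\K\log x)^{1/2}},\ c(\log x)^2\right\},
$$
where $c$ is a large absolute constant. Apply Lemma~\ref{lem:PIT} to the
field $\K$, with $y=Q$ and with a function $\varphi\ge0$ of integral $1$
supported in $[1,2]$. The sum in that lemma is $Q+O(Q^{1/2}\log x)$.
Ideals whose norm is not a prime contribute $O(Q^{1/2}\log Q)$ to it, and
ramified prime ideals contribute $O(\log x)$. If $c$ is large enough,
there is therefore a prime $q\in[Q,2Q]$ that splits in $\K$. For large $x$
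we have $q_0\le q\le x$, and Lemma~\ref{lem:main} gives
Theorem~\ref{thm:Pi}.

We turn to Theorem~\ref{thm:sigma}. Only squarefree $m\le4x$ contribute.
For these, the theorem of Siegel gives $h_{\K_m}\ge m^{1/2}x^{o(1)}$
uniformly, and also $x^{1/2}\ll m^{-1/4}x^{3/4}$. Theorem~\ref{thm:Pi}
thus yields
\begin{equation}
\label{eq:m}
\Pi(\K_m,x)\le m^{-1/4}x^{3/4+o(1)}.
\end{equation}
Considering the cases $v\le u/2$ and $v>u/2$ separately, we see that the
sum of $m^{-1/4}$ over the positive integers of $[u-v,u]$ is
$O(vu^{-1/4})$. The sum of $m^{-1/4}$ over $\cR$ is at most the sum over
$1\le m\le\#\cR$, which is $O((\#\cR)^{3/4})$. This proves the first two
bounds. For the third one, \eqref{eq:m} gives
$$
\sum_\K\Pi(\K,x)^2\le x^{3/2+o(1)}\sum_{m\le x^{1/3}}m^{-1/2}
+x^{2/3+o(1)}\pi(x)\le x^{5/3+o(1)}.
$$

It remains to prove Theorem~\ref{thm:s}, where we may assume that
$\varepsilon<1/20$. If $s_p>x^{1/3+\varepsilon}$, then
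$r_p\le4x^{1/3-2\varepsilon}$. By Theorem~\ref{thm:sigma}, this happens
for at most $x^{1-3\varepsilon/2+o(1)}$ primes $p\le x$.

Next, fix $z\ge q_0$. By Lemma~\ref{lem:ell}, the number of $p\le x$ for
which $s_p$ has a prime factor in $(z,x^{1/4-\varepsilon}]$ is
$$
O\left(\frac{\pi(x)}{z}+x^{1-2\varepsilon}\right).
$$

Finally, let $\ell\le z$ be a prime. The image of $G_\Q$ in
$\GL_2(\Z_\ell)$ is open~\cite{Ser72}, so its elements $g$ with
$(\operatorname{tr}g)^2=4\det g$ form a set of Haar measure zero. By the
Chebotarev theorem, the density of primes $p$ with
$\ell^{2j}\mid4p-a_p^2$ tends to zero as $j\to\infty$. Hence there is $j$,
depending only on $\E$ and $z$, such that the primes with $\ell^j\mid s_p$
for some prime $\ell\le z$ have upper density at most $1/z$.

We have excluded $O(\pi(x)/z)+o(\pi(x))$ primes in total. For each
remaining prime $p\le x$, the part $t$ of $s_p$ composed of primes up to
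$z$ satisfies $t\le z^{jz}\le f(x)$ once $x$ is large. All other prime
factors of $s_p$ satisfy~\eqref{eq:window}. There is at most one such
factor, counted with multiplicity, because
$2(1/4-\varepsilon)>1/3+\varepsilon$. Since $z$ is arbitrary,
Theorem~\ref{thm:s} follows.

\section{Remarks}
\label{sec:rem}

The GRH enters only through Lemma~\ref{lem:PIT}. Suppose instead that no
Dedekind zeta function vanishes for $\Re s>\vartheta$, where
$1/2\le\vartheta<1$. Then Lemmas~\ref{lem:PIT}, \ref{lem:count}
and~\ref{lem:main} hold with $\vartheta$ in place of the exponent $1/2$,
and a split prime $q\in[Q,2Q]$ exists once
$Q\ge c(\log x)^{1/(1-\vartheta)}$. The same proof gives
$$
\Pi(\K_m,x)\le m^{-1/4}x^{(1+\vartheta)/2+o(1)}+x^{\vartheta+o(1)},
$$
and hence $r_p>x^{2(1-\vartheta)/3-\varepsilon}$ for almost all $p\le x$.
The main theorem of Liu~\cite{Liu} allows $\vartheta=7/8$. This gives the
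exponent $1/12$, which already exceeds the exponent $1/13$ obtained under
the GRH in~\cite{Shp}.

The range~\eqref{eq:window} is exactly where our two lemmas stop. Summing
the error term of Lemma~\ref{lem:ell} over the primes $\ell\le L$ gives
$L^2x^{1/2+o(1)}$, which reaches $x$ at $L=x^{1/4}$. Summing~\eqref{eq:m}
over $m\le4x/L^2$ gives $x^{3/2+o(1)}L^{-3/2}$, which drops below $x$ only
at $L=x^{1/3}$.

For the Lang-Trotter problem with a fixed trace $a_p=a\ne0$, the condition
on the Borel subgroup is $\lambda+\mu=a$. This is not the kernel of a
character, so the argument of Lemma~\ref{lem:main} does not apply to it.

\end{document}
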